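\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Sol}{\mathcal{S}(n,\kappa)}
\newcommand{\eps}{\epsilon}
\newcommand{\cangle}{\widetilde{\angle}}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\title{A Short Proof of Dimension Reduction\\ for Nonnegatively Curved Steady Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan, Ma, and Zhang proved that a non-flat noncollapsed steady gradient Ricci soliton with nonnegative sectional curvature dimension reduces at infinity. We give a simpler proof under the same assumptions, in all dimensions. It does not use reduced volume, asymptotic shrinkers, or the vanishing of the asymptotic volume ratio. We obtain a local curvature estimate from triangle comparison, and make it global by running the flow forward and applying the Harnack inequality. This also gives an explicit form of Perelman's long range curvature estimate for these solitons.
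\end{abstract}

\tableofcontents

\section{Introduction}

Steady solitons model slowly forming singularities of the Ricci flow, and the known approaches to classifying them begin with their geometry at infinity. The first question is whether the soliton, viewed at its curvature scale around a distant point, looks like the product of a line with a flow of one dimension less.

A \textbf{steady soliton} $(M^n,g,f)$ consists of a complete connected Riemannian manifold and a smooth function with $\Ric=\nabla^2f$. The quantity $R+|\nabla f|^2$ is then constant \cite{Ha95a}. Our solitons are non-flat with $\sec\ge0$, so this constant is positive, and after scaling
\begin{equation}\label{eq: soliton}
\Ric=\nabla^2 f,\qquad R+|\nabla f|^2=1.
\end{equation}
The \emph{canonical flow} is the Ricci flow $g_t=\Phi_t^*g$, $t\in\IR$, where $\Phi_t$ is the flow of $-\nabla f$. As in \cite{CMZ23}, an ancient flow is called \textbf{noncollapsed} if its pointed Nash entropy satisfies
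\[
\mu_\infty:=\inf_{\tau>0}\NN_{o,0}(\tau)>-\infty
\]
for some point $o$, and a soliton is called noncollapsed if its canonical flow is.

Chow, Deng, and Ma \cite{CDM22} studied dimension reduction in dimension four. The following result in all dimensions is the main theorem of Chan, Ma, and Zhang. It is an ingredient in recent work on the classification and the asymptotics of steady solitons; see, for instance, \cite{Fa26,Xi26}.

\begin{Theorem}[{\cite[Theorem 1.2]{CMZ23}}]\label{thm: main}
Suppose that $(M^n,g,f)$ is a non-flat noncollapsed steady soliton with $\sec\ge0$. Given any sequence $x_i\to\infty$, put $r_i=R(x_i)^{-1/2}$. Then there is a complete noncollapsed ancient flow $(N^{n-1},h_t)_{t\le0}$ such that, along a subsequence,
\[
\big(M,r_i^{-2}g_{r_i^2t},x_i\big)\longrightarrow\big(N\times\IR,\,h_t+dz^2,\,(\bar x,0)\big)
\]
in the Cheeger-Gromov-Hamilton sense for $t\in(-\infty,0]$.
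\end{Theorem}

Our purpose is to give a simpler proof. The difficulty is to bound the rescaled curvature at bounded distance from $x_i$, so that a limit exists. We obtain this bound in the following form.

\begin{Theorem}[see Theorem \ref{thm: growth}]\label{thm: intro growth}
For a soliton as in Theorem \ref{thm: main}, there is $A=A(n,\mu_\infty)$ such that
\[
R(y)\le 2R(x)\exp\big(A\,R(x)\dist(x,y)^2\big)\qquad\text{for all }x,y\in M.
\]
\end{Theorem}

The earlier proofs known to us follow Perelman \cite[\S11]{Per02} and rest on the vanishing of the asymptotic volume ratio (AVR) of ancient flows. In \cite[Appendix A]{CMZ23}, reduced geometry provides a non-flat asymptotic shrinker, which has zero AVR by a theorem of Carrillo and Ni \cite{CN09}, and this property is transferred to the flow. One contradiction argument then bounds curvature in terms of volume, and another compares the volume scale with the curvature scale. Zhao and Zhu \cite[Proposition 1.2]{ZZ23} independently proved dimension reduction under different curvature assumptions, using Perelman's AVR theorem and the compactness argument of Deng and Zhu \cite{DZ18}. A recent extension of the AVR theorem by Deng, Wang, and Zhang \cite{DWZ26} relies on Bamler's structure theory.

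We bypass the AVR theorem by means of two observations. The first is that a \emph{local} estimate suffices, because the canonical flow exists in the future. If $R\le CR(x)$ on a ball of radius $cR(x)^{-1/2}$ about each point $x$, then $\partial_tR\le AR^2$. This controls the curvature at $x$ for a definite time ahead, and the Harnack inequality turns that into a bound on all of $M$ at the present time. The second is that a failure of the local estimate produces a Euclidean ball with curvature concentrating at its boundary. The $n-1$ directions tangent to the boundary give $n-1$ orthogonal lines in a non-flat blow-up limit, which is impossible.

On a soliton the Harnack inequality amounts to completing a square. Beyond it, the argument uses only Toponogov's theorems, Shi's estimates, the distance distortion estimate, and Hamilton's compactness theorem. Entropy appears only because it is the definition of noncollapsing in the statement. A reader who takes $\kappa$-noncollapsing as the definition may skip Theorem \ref{thm: entropy} and Appendix \ref{sec: appendix}.

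\medskip
\noindent\textbf{Remark.} Several ideas below are borrowed. The recognition of a flat noncollapsed limit as $\IR^n$, and the use of $|\partial_tR|\le AR^2$ to propagate bounds in time, are from \cite[\S\S11--12]{Per02}. Point picking followed by Toponogov splitting is Hamilton's method \cite{Ha95a}. Lemma \ref{lem: ball} is an elementary instance of the principle that noncollapsed limits have no singularities in codimension one; compare \cite{CC97}. Haslhofer and Kleiner \cite{HK17} also prove a local estimate before a global one, for mean curvature flow. We treat only Theorem \ref{thm: main} here. The paper \cite{CMZ23} also contains a compactness theorem for a wider class of ancient flows, and results on tangent flows and on dimension four, which we neither use nor reprove.

\section{Preliminaries}

We write $|xy|_t$, $B_t(x,r)$, and $R(x,t)$ for distances, balls, and scalar curvature at time $t$. When no time is indicated, it is $t=0$. A flow is \emph{$\kappa$-noncollapsed} if every ball $B_t(x,r)$ on which $R(\cdot,t)\le r^{-2}$ has $g_t$-volume at least $\kappa r^n$.

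\begin{Definition}
Let $\Sol$ be the class of $\kappa$-noncollapsed canonical flows of non-flat $n$-dimensional steady solitons with $\sec\ge0$. The constant $R+|\nabla f|^2$ is not normalized, so the class is invariant under parabolic rescaling and time translation.
\end{Definition}

The entropy assumption is used only through the following general facts. The bound $\NN_{x,t}(\tau)\ge\mu_\infty$ holds at every base point by \cite[\S4]{MZ21}, and the two conclusions are then \cite[Theorems 6.1 and 7.1]{Bam20}; see \cite[Appendix A]{Bam21} for noncompact manifolds.

\begin{Theorem}[Bamler, Ma--Zhang]\label{thm: entropy}
Let $(M^n,g_t)_{t\le0}$ be a complete Ricci flow with bounded curvature and $\mu_\infty>-\infty$. Then it is $\kappa$-noncollapsed, and its heat kernel satisfies $K(x,t\,|\,y,s)\le C(t-s)^{-n/2}$. The constants $\kappa,C>0$ depend only on $n$ and $\mu_\infty$.
\end{Theorem}

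When $\sec\ge0$, we have $0\le\Ric\le Rg$ and $|{\Rm}|\le C_nR$. By \eqref{eq: soliton}, the canonical flow in Theorem \ref{thm: main} therefore has bounded curvature, and it belongs to $\Sol$ with $\kappa=\kappa(n,\mu_\infty)$.

Next comes Hamilton's Harnack inequality \cite{Ha93}. That it holds on steady solitons with $\Ric\ge0$ was observed in \cite[Theorem 1.13]{MZ21}.

\begin{Lemma}\label{lem: Harnack}
Every flow in $\Sol$ satisfies $R>0$, $\partial_tR\ge0$, and
\begin{equation}\label{eq: Harnack}
R(y,s)\le R(x,t)\exp\left(\frac{|xy|_s^2}{2(t-s)}\right)\qquad\text{for all }x,y\in M,\ s<t.
\end{equation}
\end{Lemma}

\begin{proof}
Put $X=\nabla f$. Differentiating $R+|\nabla f|^2=\text{const}$ gives $dR=-2\Ric(X,\cdot)$, so $\partial_tR=-dR(X)=2\Ric(X,X)\ge0$. These identities hold at all times because $\Phi_t$ preserves $X$. Let $\gamma:[s,t]\to M$ be a constant speed $g_s$-minimizing geodesic from $y$ to $x$. As $g_u\le g_s$ for $u\ge s$,
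\[
\frac{d}{du}R(\gamma(u),u)
=2\Ric\big(X-\tfrac12\dot\gamma,X-\tfrac12\dot\gamma\big)-\tfrac12\Ric(\dot\gamma,\dot\gamma)
\ge-\frac{|xy|_s^2}{2(t-s)^2}\,R(\gamma(u),u).
\]
Integration gives \eqref{eq: Harnack}. Each time-slice is non-flat and so has a point with $R>0$. Hence \eqref{eq: Harnack} shows that $R>0$ everywhere.
\end{proof}

In particular, for $t\le0$ we have
\begin{equation}\label{eq: past}
R(\cdot,t)\le R(\cdot,0),\qquad g_t\ge g_0,\qquad B_t(x,r)\subseteq B(x,r).
\end{equation}
Three classical tools can therefore be stated with hypotheses at time $0$ only.

\begin{Lemma}\label{lem: tools}
The following hold for flows in $\Sol$.
\begin{enumerate}[(a)]
\item If $R\le r^{-2}$ on $B(x,r)$, then $\partial_tR(x,t)\le C_nr^{-4}$ for all $t\le0$.
\item If $R\le r^{-2}$ on $B(x,r)\cup B(y,r)$, then $|xy|_t\le|xy|+2n|t|/r$ for all $t\le0$.
\item If a sequence $(M_i,g^i_t,x_i)$ satisfies $\limsup_i\sup_{B(x_i,D)}R<\infty$ for every $D$, then a subsequence converges smoothly over $(-\infty,0]$ to a complete $\kappa$-noncollapsed flow with $\sec\ge0$.
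\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{eq: past}, each curvature hypothesis persists at all earlier times. Part (a) is then Shi's local derivative estimate \cite[\S13]{Ha95a} applied to $\partial_tR=\Delta R+2|{\Ric}|^2$. Part (b) is the integral of the distance distortion estimate \cite[Lemma 8.3(b)]{Per02}, which gives $\partial_t|xy|_t\ge-2n/r$ when $\Ric\le r^{-2}g_t$ on $B_t(x,r)\cup B_t(y,r)$. Part (c) is Hamilton's compactness theorem \cite{Ha95b}, in the local form of \cite[Appendix E]{KL08}. The injectivity radius bound at $x_i$ comes from $\kappa$-noncollapsing, and the limit is complete at negative times because $g^i_t\ge g^i_0$.
\end{proof}

Finally, let $\cangle pzq$ denote the angle at the vertex corresponding to $z$ in the Euclidean triangle with side lengths $|zp|,|zq|,|pq|$.

\begin{Lemma}[Toponogov]\label{lem: rays}
Let $(M_i,g_i,z_i)$ be complete manifolds with $\sec\ge0$ converging smoothly to a complete limit. Suppose that unit speed minimizing geodesics $\gamma_i,\sigma_i$ from $z_i$ to $p_i,q_i$ converge to rays $\gamma,\sigma$, and that $\cangle p_iz_iq_i\to\theta$. Then
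\[
|\gamma(s)\sigma(s)|\ge2s\sin(\theta/2)\qquad\text{for all }s\ge0.
\]
\end{Lemma}

\begin{proof}
The monotonicity of comparison angles \cite{BBI01} gives $\cangle\gamma_i(s)z_i\sigma_i(s)\ge\cangle p_iz_iq_i$ for fixed $s>0$ and large $i$. Let $i\to\infty$.
\end{proof}

If $|\gamma(s)\sigma(s)|\ge2s$ for all $s$, then the two rays form a line. The limit then splits isometrically along this line, by Toponogov's splitting theorem.

\section{Growth of the Scalar Curvature}

This section proves the following estimate, which contains Theorem \ref{thm: intro growth}.

\begin{Theorem}\label{thm: growth}
There is $A=A(n,\kappa)$ such that every flow in $\Sol$ satisfies
\[
R(y)\le2R(x)\exp\big(A\,R(x)|xy|^2\big)\qquad\text{for all }x,y\in M.
\]
\end{Theorem}

\subsection{Reduction to a local estimate}

\begin{Proposition}\label{prop: local}
There is $\eps=\eps(n,\kappa)>0$ such that, for every flow in $\Sol$, every $x\in M$, and every $r>0$,
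\[
R(x)\le\eps r^{-2}\quad\Longrightarrow\quad R\le r^{-2}\ \text{ on }B(x,r).
\]
\end{Proposition}

We first show that the proposition implies the theorem.

\begin{proof}[Proof of Theorem \ref{thm: growth}]
Apply Proposition \ref{prop: local} and Lemma \ref{lem: tools}(a) with $r^2=\eps/R(x)$. This gives $\partial_tR\le AR^2$ at $(x,0)$, where $A=C_n\eps^{-2}$. By time translation, $\partial_t(1/R)\ge-A$ on all of $M\times\IR$. At the positive time $\tau=1/(2AR(x))$ we thus have $R(x,\tau)\le2R(x)$, and \eqref{eq: Harnack} yields
\[
R(y)\le R(x,\tau)\exp\left(\frac{|xy|^2}{2\tau}\right)\le2R(x)\exp\big(A\,R(x)|xy|^2\big).\qedhere
\]
\end{proof}

\subsection{Ruling out concentration near a Euclidean ball}

Let $\IB$ be the closed unit ball of $\IR^n$. Subsets of a manifold always carry the restriction of the ambient distance. The next lemma is the geometric input for Proposition \ref{prop: local}.

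\begin{Lemma}\label{lem: ball}
Let $(M_i,g^i_t)\in\Sol$, and suppose that compact sets $B_i\subset(M_i,g^i_0)$ converge to $\IB$ in the Gromov-Hausdorff sense. Then there is $\rho>0$ such that $R\le\rho^{-2}$ on the $\rho$-neighborhood of $B_i$ for all large $i$.
\end{Lemma}

\begin{proof}
Otherwise, along a subsequence, there are points $w_i$ with $\dist(w_i,B_i)\to0$ and $\delta_i:=R(w_i)^{-1/4}\to0$. Let $z_i$ minimize the proper function $w\mapsto R(w)^{-1/2}+\delta_i|w_iw|$, and put $\lambda_i=R(z_i)^{-1/2}$. Minimality gives
\[
\lambda_i+\delta_i|w_iz_i|\le\delta_i^2,\qquad R(w)^{-1/2}\ge\lambda_i-\delta_i|z_iw|\quad\text{for all }w\in M_i.
\]
Hence $\lambda_i\to0$, $\dist(z_i,B_i)\to0$, and $R\le4\lambda_i^{-2}$ on $B(z_i,\lambda_i/(2\delta_i))$. By Lemma \ref{lem: tools}(c), we may assume that $(M_i,\lambda_i^{-2}g^i_0,z_i)$ converges to a complete manifold $(M_\infty,g_\infty,z_\infty)$ with
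\[
\sec\ge0,\qquad R(z_\infty)=1.
\]
We may also assume that points of $B_i$ nearest to $z_i$ converge to some $y\in\IB$.

Choose orthonormal vectors $e_1,\dots,e_{n-1}\in\IR^n$ perpendicular to $y$, and let $E=\{\pm e_1,\dots,\pm e_{n-1}\}$. Fix $\alpha\in(0,\pi/2)$. For each $u\in E$, the point
\[
p^u=(\cos\alpha)\,y+(\sin\alpha)\,u
\]
lies in $\IB\setminus\{y\}$. Take $p_i^u\in B_i$ converging to $p^u$. Then $|z_ip_i^u|\to|y-p^u|>0$, and $\cangle p_i^uz_ip_i^v$ tends to the Euclidean angle $\theta_\alpha(u,v)$ between $p^u-y$ and $p^v-y$. Since $\lambda_i\to0$, minimizing geodesics from $z_i$ to $p_i^u$ subconverge to rays $\gamma^\alpha_u$ from $z_\infty$. By Lemma \ref{lem: rays},
\[
|\gamma_u^\alpha(s)\gamma_v^\alpha(s)|\ge2s\sin\big(\theta_\alpha(u,v)/2\big).
\]
As $\alpha\to0$, we have $(p^u-y)/\sin\alpha\to u$. Taking a subsequential limit in $M_\infty$, we obtain rays $\gamma_u$ from $z_\infty$ with
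\begin{equation}\label{eq: rays}
|\gamma_u(s)\gamma_v(s)|\ge s\,|u-v|\qquad\text{for all }u,v\in E,\ s\ge0.
\end{equation}

By \eqref{eq: rays}, $\gamma_{e_j}$ and $\gamma_{-e_j}$ form a line; let $\xi_j=\dot\gamma_{e_j}(0)=-\dot\gamma_{-e_j}(0)$. Letting $s\to0$ in \eqref{eq: rays} gives $|\xi_j\pm\xi_k|\ge\sqrt2$ for $j\ne k$, so $\xi_1,\dots,\xi_{n-1}$ are orthonormal. By the splitting theorem, every plane containing one of them has zero curvature. If we complete them to an orthonormal basis, every coordinate plane is of this kind. Thus $R(z_\infty)=0$, a contradiction.
\end{proof}

\subsection{Proof of the local estimate}

\begin{proof}[Proof of Proposition \ref{prop: local}]
If no such $\eps$ exists, there are $(M_i,g^i_t)\in\Sol$, $x_i\in M_i$, and $r_i>0$ with
\[
r_i^2R(x_i)\to0,\qquad r_i^2\max_{\bar B(x_i,r_i)}R>1.
\]
Decrease $r_i$ until the second quantity equals $1$, and rescale so that $r_i=1$. With $B_i=\bar B(x_i,1)$, we now have
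\begin{equation}\label{eq: setup}
R(x_i)\to0,\qquad R\le1\ \text{ on }B_i,\qquad R(y_i)=1\ \text{ for some }y_i\in B_i.
\end{equation}
For fixed $t<0$ and $D<\infty$, the Harnack inequality \eqref{eq: Harnack} gives
\begin{equation}\label{eq: flat past}
\sup_{B_t(x_i,D)}R(\cdot,t)\le R(x_i)\,e^{D^2/(2|t|)}\longrightarrow0.
\end{equation}

\medskip
\noindent\textbf{Claim 1:} For each $t<0$, $(M_i,g^i_t,x_i)$ converges smoothly to $(\IR^n,0)$.

\begin{proof}[Proof of Claim 1]
By \eqref{eq: flat past} and Lemma \ref{lem: tools}(c), applied after a time translation, every subsequence has a further subsequence with a complete flat limit. The limit is $\kappa$-noncollapsed, so its balls of radius $r$ have volume at least $\kappa r^n$ for all $r$. A complete flat manifold other than $\IR^n$ is covered by the quotient of $\IR^n$ by an infinite cyclic group, and so has volume growth $O(r^{n-1})$. Hence the limit is $\IR^n$.
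\end{proof}

\noindent\textbf{Claim 2:} The sets $B_i\subset(M_i,g^i_0)$ converge to $\IB$ in the Gromov-Hausdorff sense.

\begin{proof}[Proof of Claim 2]
Fix $\delta\in(0,1)$ and let $t=-\delta^2$. Given $p,q\in B_i$, move them a distance at most $\delta$ along $g_0^i$-minimizing geodesics toward $x_i$, to points $p',q'\in\bar B(x_i,1-\delta)$. By \eqref{eq: past} and \eqref{eq: setup}, the Ricci curvature on $B_i$ is at most $1$ at all negative times. Hence $g^i_t\le e^2g^i_0$ on $B_i$, and $|pp'|_t,|qq'|_t\le3\delta$. The balls $B(p',\delta)$ and $B(q',\delta)$ lie in $B_i$, so Lemma \ref{lem: tools}(b) gives $|p'q'|_t\le|p'q'|+2n\delta$. Altogether, with $C=2n+8$,
\begin{equation}\label{eq: distortion}
|pq|\le|pq|_t\le|pq|+C\delta\qquad\text{for all }p,q\in B_i.
\end{equation}
Together with \eqref{eq: past}, this gives $\bar B_t(x_i,1)\subseteq B_i\subseteq\bar B_t(x_i,1+C\delta)$. So $B_i$ with its time $0$ distance is within Gromov-Hausdorff distance $2C\delta$ of $\bar B_t(x_i,1)$ with its time $t$ distance. The latter converges to $\IB$ by Claim 1, and $\delta$ is arbitrary.
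\end{proof}

By Claim 2 and Lemma \ref{lem: ball}, there is $\rho>0$ such that $R\le\rho^{-2}$ on $B(y_i,\rho)$ for all large $i$. Lemma \ref{lem: tools}(a) then gives
\[
R(y_i,t)\ge1-C_n\rho^{-4}|t|\ge\tfrac12
\]
for some $t\in(-1,0)$ independent of $i$. But $|x_iy_i|_t\le1+C$ by \eqref{eq: distortion}, so this contradicts \eqref{eq: flat past}.
\end{proof}

\section{Splitting at Infinity}

It remains to find the line. When $R(x_i)\to0$, it comes from the potential function, as in \cite{DZ20,BCDMZ22} and \cite[Lemma 4.3]{CMZ23}. Otherwise it comes from the usual triangle argument at infinity; see \cite[Theorem 5.35]{MT07}. In both cases the soliton equation extends the splitting to all times.

\begin{proof}[Proof of Theorem \ref{thm: main}]
The flows $g^i_t=r_i^{-2}g_{r_i^2t}$ lie in $\Sol$ and have scalar curvature $1$ at $(x_i,0)$. By Theorem \ref{thm: growth} and Lemma \ref{lem: tools}(c), a subsequence of $(M,g^i_t,x_i)$ converges over $(-\infty,0]$ to a complete $\kappa$-noncollapsed flow $(\overline M,\bar g_t)$ with $\sec\ge0$. By \eqref{eq: soliton}, we may assume that $r_i^{-1}\to a\in[0,1]$.

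Let $f_i=(f-f(x_i))/r_i$, and let $X_i=r_i\nabla f$ be its gradient with respect to $g^i_0$. Rescaling \eqref{eq: soliton} and pulling back by $\Phi_{r_i^2t}$, which preserves $X_i$, we obtain for all $t$
\[
\nabla^{g^i_t}X_i=r_i^{-1}\Ric_{g^i_t},\qquad|X_i|^2_{g^i_t}=1-r_i^{-2}R_{g^i_t}.
\]
At $t=0$ these identities bound all derivatives of $f_i$ on balls of fixed radius about $x_i$. So $f_i$ subconverges smoothly to a function $\bar f$, whose $\bar g_0$-gradient $X$ satisfies
\begin{equation}\label{eq: limit field}
\nabla^{\bar g_t}X=a\Ric_{\bar g_t},\qquad|X|^2_{\bar g_t}=1-a^2R_{\bar g_t}\qquad\text{for all }t\le0.
\end{equation}

\medskip
\noindent\textbf{Case 1:} $a=0$. The function $\bar f$ has a parallel unit gradient, so $(\overline M,\bar g_0)=(N\times\IR,h_0+dz^2)$ with $z=\bar f$ and $X=\partial_z$. Since $X$ is parallel for every $\bar g_t$, we have $\mathcal L_X\bar g_t=0$ and $\partial_t\bar g_t(X,\cdot)=-2\Ric(X,\cdot)=0$. Thus $\bar g_t=h_t+dz^2$ for all $t\le0$.

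\medskip
\noindent\textbf{Case 2:} $a>0$. Fix $o\in M$ and work first in $(M,g)$. Pass to a subsequence such that $|ox_{i+1}|\ge2|ox_i|$ and the initial directions of minimizing geodesics from $o$ to $x_i$ converge. By Toponogov's theorem, $\cangle x_iox_{i+1}\to0$. As $|x_ix_{i+1}|\ge|ox_i|$, we also have $\cangle ox_{i+1}x_i\le\cangle x_iox_{i+1}$. Hence $\cangle ox_ix_{i+1}\to\pi$. Because $a>0$, the $g^i_0$-distances from $x_i$ to $o$ and to $x_{i+1}$ tend to infinity. Lemma \ref{lem: rays} now produces a line, and so $(\overline M,\bar g_0)=(N\times\IR,h_0+dz^2)$.

By \eqref{eq: limit field}, $X$ is bounded, hence complete, and $\partial_t\bar g_t=-a^{-1}\mathcal L_X\bar g_t$. Therefore $\bar g_t=\Psi_t^*\bar g_0$, where $\Psi_t$ is the flow of $-X/a$. Since $\nabla^2\bar f(\partial_z,\cdot)=a\Ric(\partial_z,\cdot)=0$ at time $0$, the function $\bar f$ is the sum of a function on $N$ and a constant multiple of $z$. So $\Psi_t$ is the product of a diffeomorphism of $N$ and a translation of $\IR$. Again $\bar g_t=h_t+dz^2$ for all $t\le0$.

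\medskip
In either case $(N,h_t)_{t\le0}$ is a complete Ricci flow. It is $\frac\kappa2$-noncollapsed, because the ball of radius $r$ about $(x,0)$ in $N\times\IR$ lies in $B_{h_t}(x,r)\times(-r,r)$. Its Nash entropy is bounded from below by Lemma \ref{lem: limit entropy}.
\end{proof}

\appendix
\section{The Nash Entropy of the Limit}\label{sec: appendix}

As in \cite{CMZ23}, the limit is not asserted to have bounded curvature, so we spell out its entropy bound. Let $m=n-1$, and let $H$ be the minimal heat kernel of $(N^m,h_t)$, that is, the increasing limit of the Dirichlet heat kernels of an exhaustion. For $x\in N$ and $\tau>0$, the Nash entropy is
\[
\NN_{x,0}(\tau)=\int_N\phi\,d\nu_{-\tau}-\frac m2,
\qquad\text{where}\quad
d\nu_{-\tau}=H(x,0\,|\,\cdot,-\tau)\,dh_{-\tau}=(4\pi\tau)^{-m/2}e^{-\phi}\,dh_{-\tau}.
\]

\begin{Lemma}\label{lem: limit entropy}
For the flow $(N,h_t)$ obtained above, each $\nu_{-\tau}$ is a probability measure, and $\NN_{x,0}(\tau)\ge-C(n,\mu_\infty)$ for all $x\in N$ and $\tau>0$.
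\end{Lemma}

\begin{proof}
The bound $K\le C\tau^{-n/2}$ of Theorem \ref{thm: entropy} is scale invariant. By the maximum principle it holds for the Dirichlet heat kernels of $g^i_t$ on smooth precompact domains. By smooth convergence it holds for those of $\bar g_t$, and hence for the minimal heat kernel of $\bar g_t$. That kernel is the product of $H$ with the Gaussian kernel of $\IR$. Evaluating it at two points of $N\times\{0\}$ gives $H\le\sqrt{4\pi}\,C\tau^{-m/2}$, that is, $\phi\ge-C(n,\mu_\infty)$.

It remains to compute the mass, which is at most $1$ by construction. We use Perelman's cutoff. The curvature is bounded on $B(x,1)\times[-\tau,0]$, so \cite[Lemma 8.3(a)]{Per02} provides $b>0$ such that $(\partial_t-\Delta)|xy|_t\ge-b$ in the barrier sense, whenever $|xy|_t>1$ and $t\in[-\tau,0]$. Fix a smooth nonincreasing function $\eta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $D>1$, the compactly supported function $\psi(y,t)=\eta\big((|xy|_t+bt)/D\big)$ satisfies $(\partial_t-\Delta)\psi\le D^{-2}\sup|\eta''|$. Integrating against $d\nu_t\,dt$ gives
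\[
\nu_{-\tau}(N)\ge\int_N\psi\,d\nu_{-\tau}\ge1-\tau D^{-2}\sup|\eta''|.
\]
Let $D\to\infty$.
\end{proof}

\end{document}
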